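\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem*{defin}{Definition}
\newtheorem*{conj}{Conjecture}

\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\hp}{\mathbb{H}^{2}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\si}{\Sigma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\psl}{\widetilde{\mathrm{SL}}_2(\mathbb{R})}

\title[On Lima's counterexample]{On Lima's counterexample to a conjecture of Meeks, P\'erez and Ros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lima found closed quotients of $\nil$ and $\psl$ in which no closed embedded minimal surface has a stable two-sided cover. We give a short proof of his theorem that needs no theory of Seifert fibrations or orbifolds. By Stokes' formula, such a surface would lift to vertical planes over disjoint geodesics. In our examples, however, every geodesic crosses its image under a single rotation.
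\end{abstract}

\maketitle

\section{Introduction}

Let $\si$ be a closed minimal surface immersed in a Riemannian $3$-manifold, with unit normal $N$ and Jacobi operator $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$. One calls $\si$ stable when $-L$ has no negative eigenvalue. Positive Ricci curvature excludes such surfaces, whereas minimizing area often produces them when the fundamental group is infinite. This led to the following conjecture (see \cite{L}).

\begin{conj}[Meeks, P\'erez, Ros]
Every closed Riemannian $3$-manifold that is not finitely covered by the $3$-sphere contains a closed embedded minimal surface with stable two-sided cover.
\end{conj}

\begin{rem}
We take surfaces to be connected, which loses no generality. The two-sided cover of $\si$ is a component of its unit normal bundle, so it is $\si$ itself or a double cover of $\si$.
\end{rem}

Lima disproved the conjecture. The purpose of this note is to give a simpler proof of his result \cite[Theorem 1]{L}.

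\begin{thm}[Lima]\label{main}
Let $\E$ be $\nil$ or $\psl$, with any homogeneous metric whose isometry group is $4$-dimensional. Then $\E$ is the Riemannian universal cover of infinitely many closed manifolds in which no closed embedded minimal surface has a stable two-sided cover.
\end{thm}

We build the manifolds in Section \ref{spaces} and prove Theorem \ref{main} in Section \ref{counter}. The first step of the proof also gives the topological form of the result \cite[Theorem 3]{L}, whose terms are recalled in Section \ref{counter}.

\begin{thm}[Lima]\label{haken}
Suppose that $M$ is a closed, orientable, irreducible Seifert fibered space, that $\pi_1(M)$ is infinite, and that $M$ is not Haken. Then, for any geometric metric on $M$, no closed embedded minimal surface has a stable two-sided cover.
\end{thm}

Two ideas are taken from \cite{L}. One is to look for examples over triangle groups. The other is to use the Jacobi function of the vertical Killing field, which Lima credits to Pitts and Rubinstein; see \cite{Ha,M.P.Ro,L.M} for related results. We replace the rest of the argument by two elementary observations, each of which has a precedent. The first is that this Jacobi function has integral zero. This is the familiar reason why no closed surface is transverse to a Reeb field, and it is close to the obstruction to global sections in the work of Lerma and Manzano \cite{L.M}. The second is that a geodesic passing near a center of rotation crosses its own image. The same phenomenon underlies the collars around cone points studied by Dryden and Parlier \cite{D.P}. Section \ref{last} compares the two proofs.

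\section{The Fibered Spaces}\label{spaces}

This section fixes coordinates on the two geometries and describes the quotients. For the standard models below we refer to \cite{D,S}.

\subsection{Geometric metrics}

Let $(X,g)$ be the Euclidean plane $\co$ or the hyperbolic upper half-plane $\hp$, with coordinate $z=x+iy$. Rescaling affects neither minimality nor stability. Up to rescaling, the spaces in Theorem \ref{main} are $\E=X\times\re$ with the metric $g+\theta^2$, where
$$
\theta=dt+\im(\bar z\,dz)\ \ \text{ for }\nil,\qquad\qquad
\theta=c\Bigl(dt+\frac{dx}{y}\Bigr),\ c>0,\ \ \text{ for }\psl .
$$
Put $c=2$ in the first case. In both cases $d\theta$ is then $c$ times the area form of $X$. The projection $\E\to X$ is a Riemannian submersion, and $\theta$ is dual to the unit Killing field $\xi=\partial_t/|\partial_t|$. The volume form is $dV=c^{-1}\theta\wedge d\theta$, so
\begin{equation}\label{curl}
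d\theta=c\,\iota_\xi dV .
\end{equation}
Every isometry of $\E$ preserves $\xi$ and $\theta$ up to sign, since $\xi$ spans the only one-dimensional eigenspace of the Ricci tensor. Hence $dV$ orients every quotient of $\E$.

\subsection{Main example}\label{example}

Let $T$ be a regular tessellation of $X$ by equilateral triangles with angles $2\pi/p$. Here $p=6$ if $X=\co$, and $p\geq7$ is any integer if $X=\hp$. Let $\Gamma$ be the group of orientation-preserving symmetries of $T$. It acts properly discontinuously and cocompactly on $X$, and it contains the rotations by $\pm2\pi/p$ about every vertex. We lift its action to a free action, preserving $\theta$, on
$$P=X\times(\re/2\pi\z).$$

If $X=\hp$, then $P$ is the unit tangent bundle of $\hp$, with $t$ the argument of a unit vector, and $dt+dx/y$ is the Levi-Civita connection form. So the action of $\Gamma$ by differentials preserves $\theta$. It is free because an orientation-preserving isometry that fixes a unit vector is the identity.

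If $X=\co$, fix an integer $n\geq1$ and a hexagonal lattice $\Lambda\subset\co$ of covolume $2\pi n$. Thus $\im(\bar w w')\in2\pi\z$ for all $w,w'\in\Lambda$. Choose $T$ with vertex set $6\Lambda$. Then $\Gamma$ consists of the maps $f(z)=uz+w$ with $u^6=1$ and $w\in6\Lambda$, and we set
$$f\cdot(z,t)=\bigl(uz+w,\ t+\arg u-\im(\bar w uz)\bigr).$$
This preserves $\theta$, because $f^*\im(\bar z\,dz)=\im(\bar z\,dz)+\im(\bar wu\,dz)$. It is an action, because the last coordinates of $f_1\cdot(f_2\cdot(z,t))$ and $(f_1f_2)\cdot(z,t)$ differ by $\im(\bar w_1u_1w_2)\in2\pi\z$. To see that it is free, suppose that $f\neq\mathrm{id}$ fixes $z$. Then $u\neq1$, and $z$ is a vertex, the midpoint of an edge or the center of a triangle. Hence $z\in\Lambda$, and $f\cdot(z,t)=(z,t+\arg u)\neq(z,t)$.

In both cases $M=P/\Gamma$ is a closed Riemannian manifold with universal cover $\E\cong\re^3$. Its volume is a fixed multiple of the area of a triangle of $T$. Varying $p$ or $n$ therefore gives infinitely many non-isometric quotients of the given space $\E$.

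\section{The counterexample}\label{counter}

Theorem \ref{main} will follow at once from a lemma on stable surfaces and a proposition of plane geometry. By a \emph{line} we mean a complete geodesic of $X$.

\begin{lem}\label{vertical}
Let $M$ be a Riemannian manifold with universal cover $\E$, and let $\si\subset M$ be a closed embedded minimal surface with stable two-sided cover. Then the preimage of $\si$ in $\E$ is $C\times\re$, where every component of $C\subset X$ is a line.
\end{lem}

\begin{proof}
Let $\si'$ be the two-sided cover, with unit normal $N$. In the examples of Section \ref{example}, $\xi$ descends to $M$. In general, it becomes single-valued along $\si'$ after we replace $\si'$ by a connected cover of degree at most two. This preserves stability, since a positive first eigenfunction lifts to a positive, hence first, eigenfunction.

Put $\phi=\langle N,\xi\rangle$. By \eqref{curl} and Stokes' formula,
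\begin{equation}\label{flux}
c\int_{\si'}\phi\,dA=\int_{\si'}d\theta=0 .
\end{equation}
The flow of $\xi$ preserves minimality, so $L\phi=0$. If $\phi\not\equiv0$, stability makes $\phi$ a first eigenfunction of $-L$. Then $\phi$ has no zeros, contrary to \eqref{flux}. Thus $\phi\equiv0$.

The preimage of $\si$ is therefore a properly embedded surface tangent to $\partial_t$. So it equals $C\times\re$ for a properly embedded $1$-manifold $C\subset X$. The orbits of the unit Killing field $\xi$ are geodesics and $\E\to X$ is a Riemannian submersion, so the trace of the second fundamental form of $C\times\re$ is the geodesic curvature of $C$. This trace vanishes, and the components of $C$ are lines.
\end{proof}

\begin{prop}\label{cross}
Let $\Gamma$ be as in Section \ref{example}. For every line $\ell$ there is a rotation $r\in\Gamma$ such that $r(\ell)$ meets $\ell$ and $r(\ell)\neq\ell$.
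\end{prop}

\begin{proof}
If $\ell$ contains a vertex of $T$, rotate by $2\pi/p$ about that vertex. Otherwise $\ell$ crosses two sides of some triangle of $T$. Seen from the common vertex $v$ of these sides, a segment of $\ell$ then subtends the angle $2\pi/p$.

Let $m$ be the point of $\ell$ nearest to $v$, and consider the segments of $\ell$ with midpoint $m$. As they grow, the angle they subtend at $v$ increases continuously from $0$ to at least $2\pi/p$. So one of them subtends exactly $2\pi/p$. Its endpoints are equidistant from $v$, so the rotation $r\in\Gamma$ by $2\pi/p$ about $v$ carries one of them to the other. Hence $r(\ell)$ meets $\ell$. The point of $r(\ell)$ nearest to $v$ is $r(m)\neq m$, so $r(\ell)\neq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=P/\Gamma$ be as in Section \ref{example}, and suppose that $\si\subset M$ is a closed embedded minimal surface with stable two-sided cover. By Lemma \ref{vertical}, its preimage in $P$ is $C\times(\re/2\pi\z)$, where the components of $C$ are lines. This preimage is $\Gamma$-invariant, so $\Gamma$ permutes the components of $C$. If $\ell$ is one of them, each of its images is thus equal to $\ell$ or disjoint from $\ell$. This contradicts Proposition \ref{cross}.
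\end{proof}

For Theorem \ref{haken} we need some terminology.

\begin{defin}
A closed orientable $3$-manifold is irreducible if each embedded $2$-sphere bounds a ball. It is Haken if, in addition, it contains a closed, embedded, two-sided, $\pi_1$-injective surface of positive genus. A metric on a Seifert fibered space is geometric if its universal cover is one of the six fibered Thurston geometries, with a homogeneous metric whose isometry group has dimension at least $4$.
\end{defin}

As in \cite{L}, a classical fact identifies the geometry. A closed, orientable, irreducible, non-Haken Seifert fibered space with infinite fundamental group has non-zero Euler number, and so its geometry is $\nil$ or $\psl$; see \cite[Chapter VI]{J} and \cite[Theorem 5.3]{S}. This fact plays no part in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{haken}]
The universal cover of $M$ is one of the spaces $\E$. Suppose that $\si\subset M$ is a closed embedded minimal surface with stable two-sided cover. By Lemma \ref{vertical}, every component of its preimage in $\E$ is a plane $\ell\times\re$. Hence $\pi_1(\si)$ is infinite and injects into $\pi_1(M)$. A boundary component of a tubular neighborhood of $\si$ covers $\si$, so it has the same two properties. It is also embedded and two-sided, hence orientable of positive genus. Thus $M$ is Haken, a contradiction.
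\end{proof}

\section{Further discussion}\label{last}

The proof in \cite{L} passes to a finite cover that is a circle bundle over a smooth surface, and shows there that a stable surface is horizontal or a union of fibers. It excludes horizontal surfaces by the Euler number criterion, and singular fibers by a local analysis at the cone points. It then excludes simple closed geodesics in the base orbifold by two applications of the Gauss--Bonnet formula. One-sided surfaces are handled afterwards, in a double cover of the ambient manifold.

Here, identity \eqref{flux} takes the place of the circle bundle, the horizontal case and the Euler number. As it holds for immersions, it treats one-sided surfaces at the same time. Proposition \ref{cross} takes the place of the whole study of the base orbifold. Theorem \ref{haken} does not need even this proposition, since it follows from Lemma \ref{vertical} without any description of the base.

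We never assumed that the manifolds of Section \ref{example} are non-Haken. This is instead a consequence of the proof of Theorem \ref{main}: for any metric, a Haken manifold contains a closed embedded minimal surface with stable two-sided cover (see \cite{F.H.S} and \cite[Section 4]{L}).

Finally, embeddedness enters the proof of Theorem \ref{main} through the disjointness of the lines in $C$, and it cannot be dropped. By a separate result of Lima \cite[Theorem 2]{L}, which we neither use nor reprove, the conjecture becomes true when immersed surfaces are allowed.

\end{document}
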